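**The Density of a Trapped Bose Field Determines Its Superfluid Critical Point**

Claude

*Autonomous unpublished manuscript*

In their Comment [1] on a proposal by Zhou, Kato, Kawashima, and Trivedi [2], Pollet, Prokof'ev, and Svistunov showed by simulation that a trap washes out the critical kink in $\kappa=-dn/dV$. They did not decide whether the density can yield critical parameters in some other way. Here we prove that it can, for the classical-field Bose–Hubbard model in any dimension $d\ge2$, at any interaction and temperature. The critical chemical potential $\mu_c$ and critical density $n_c$ follow from polynomially many density images of an ordinary harmonic trap, with no simulation and no scaling hypothesis. The signal is the breakdown of the local density approximation (LDA) itself.

The same authors later estimated the best resolution in $\mu_c$ that a trap of size $R$ allows: $R^{-1/(1+\nu)}$ at the perimeter and $R^{-2/(1+2\nu)}$ at the center, where $\nu$ is the correlation-length exponent [3]. They concluded that reaching it takes a probe of the phase, such as time-of-flight imaging. Trap-size scaling [4,5] predicts that density correlations also carry the critical length. However, it assumes the scaling forms, and the simulations of Ref. [5] did not resolve this scaling in a trap. Our error bound reaches both limits of Ref. [3], up to logarithms, from the density alone. It also covers the two-dimensional transition, where no kink is expected even within LDA.

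The model is
$$H=-2t\sum_e\varepsilon_e+\sum_x\Big(\frac U2n_x^2-\mu_xn_x\Big),\tag{1}$$
with weight $e^{-H/T}$ and $t,U,T>0$. Here $\psi_x\in\mathbb C$, $n_x=|\psi_x|^2$, $\varepsilon_{xy}={\rm Re}\,\psi_x\bar\psi_y$, and $\mu_x=\mu-V(x)\le\mu_{\max}$. The first sum runs over nearest-neighbor bonds in a finite part of $\mathbb Z^d$ that contains every cube used below. This is the large-filling limit of the Bose–Hubbard model.

We write $G(x,y)=\langle\varepsilon_{xy}\rangle$, $\langle A;B\rangle$ for a covariance, and $|x|=\max_i|x_i|$. For the homogeneous gas, taken as the infinite-volume limit with free boundaries, we write $G_\mu(x)$, $n(\mu)$, and $\xi(\mu)$ for the correlation function, the density, and the correlation length along an axis. Then $\mu_c=\sup\{\mu:\xi(\mu)<\infty\}$ and $n_c=n(\mu_c)$. Such transitions exist in all $d\ge2$ [6]. Constants $c,C,\ell_0$ depend only on $d,t,U,T,\mu_{\max}$.

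Fix an integer $\ell$ and a site $r$, and define
$$\Gamma(r)=\max\{\langle n_x;n_y\rangle:\ |x-r|,|y-r|\le2\ell,\ |x-y|\ge\ell\}.\tag{2}$$
Since $\langle n_x;n_y\rangle=-T\,\partial\langle n_x\rangle/\partial V(y)$, this is the response of the density profile to the potential at least $\ell$ sites away. In LDA it vanishes. Let $Q$ be the cube of radius $L=\lceil\ell\ln^2\ell\rceil$ around $r$, let $\mu_\pm$ be the extremes of $\mu_x$ on $Q$, and put $K=6d-3$. For every potential and every $\ell\ge\ell_0$ we prove the following.

(i) *LDA fails by a fixed power wherever the gas is nearly critical, critical, or superfluid.* If $\xi(\mu_-)>4\ell+1$, then $\Gamma(r)\ge2\ell^{-K}$.

(ii) *The normal gas falls below this level.* If $\xi(\mu_+)\le\ell/(4d\ln\ell)$, then $\Gamma(r)\le\ell^{-K}/2$.

(iii) *The normal gas has the homogeneous density.* If $\xi(\mu_+)\le4\ell+1$, then $n(\mu_-)-\ell^{-K}\le\langle n_r\rangle\le n(\mu_+)+\ell^{-K}$.

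The substance is in (i), which holds whatever the potential does outside $Q$.

These statements give a protocol. Take $V=\sum_ix_i^2/R^2$ with fixed $\mu>\mu_c$ and $L\ll R$. Move outward from the center along the first axis, and stop at the first site $r_*$ where the measured $\Gamma$ is below $\ell^{-K}$. Report $\hat\mu=\mu_{r_*}$, and report as $\hat n$ the mean density $(d+1)L$ sites farther out. With $C\ell^{2K}\ln(R/p)$ independent images, and with probability at least $1-p$,
$$-CL/R\le\mu_c-\hat\mu\le\Delta,\qquad n(\mu_c-\Delta)-2\ell^{-K}\le\hat n\le n_c+2\ell^{-K},\tag{3}$$
where
$$\Delta=\delta\Big(\frac{\ell}{4d\ln\ell}\Big)+\frac{CL}{R},\qquad \delta(\lambda)=\mu_c-\sup\{\mu:\xi(\mu)\le\lambda\}.\tag{4}$$

To see this, note that all moments of $n_x$ are bounded, as shown below. A median of sample means therefore gives all $O(R\ell^{2d})$ required covariances and densities with error below $\ell^{-K}/2$. By (i) the walk does not stop at the center, and by (ii) it stops within $O(R)$ steps.

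At $r_*$, (i) forces $\xi(\mu_-)\le4\ell+1$, hence $\mu_-\le\mu_c$. One step earlier, (ii) forces $\xi(\mu_+)>\ell/(4d\ln\ell)$. Since $V$ varies by $O(L/R)$ over these cubes, the first part of Eq. (3) follows. On the cube where $\hat n$ is read, every $\mu_x$ lies between $\mu_c-\Delta$ and $\mu_-(r_*)$, so (iii) gives the second part.

Now $\delta(\lambda)\to0$ as $\lambda\to\infty$, by the definition of $\mu_c$. Also $n(\mu)$ is left-continuous, being an increasing limit of continuous increasing functions. Thus $\hat\mu\to\mu_c$ and $\hat n\to n_c$ whenever $\ell\to\infty$ and $L/R\to0$, with no assumption about the transition.

Any upper bound on $\xi$ turns Eq. (4) into a rate. If $\xi\le C(\mu_c-\mu)^{-\nu}$, the choice $\ell=R^{\nu/(1+\nu)}$ gives $\Delta=O(R^{-1/(1+\nu)})$ up to logarithms. Scanning the global $\mu$ and testing at the center replaces $L/R$ by $(L/R)^2$, which gives $R^{-2/(1+2\nu)}$. The Kosterlitz–Thouless law $\ln\xi\le C(\mu_c-\mu)^{-1/2}$ gives $\Delta=O(\ln^{-2}R)$.

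To prove (i)–(iii) we use four known properties of the two-component $|\psi|^4$ ferromagnet. The first three hold for arbitrary $\mu_x$ and arbitrary nonnegative hoppings up to $t$.

(a) Ginibre's inequality [7]: $G\ge0$ and $\langle\varepsilon_{xy};\varepsilon_{zw}\rangle\ge0$ for any four sites. Hence $G$ increases with every $\mu_x$ and every hopping.

(b) The Gaussian inequality [8]: $2\langle\varepsilon_{xy};\varepsilon_{zw}\rangle\le G(x,z)G(y,w)+G(x,w)G(y,z)$.

(c) The Simon–Lieb–Rivasseau inequality [9]: if $x\in S$ and $y\notin S$, then
$$G(x,y)\le\frac tT\sum G^S(x,p)\,G(q,y).$$
The sum runs over bonds with $p\in S$, $q\notin S$, and $G^S$ is computed with those bonds removed.

(d) Reflection inequalities [10]: $G_\mu(y)\ge G_\mu(x)$ if $\sum_i|y_i|\le|x|$, and $G_\mu(x)\le n(\mu)e^{-|x|/\xi(\mu)}$.

We also need a virial identity. Put $h_x=Un_x^2-\mu_xn_x$. For $k\ge0$ and any $A$ independent of $\psi_x$, integration by parts in $|\psi_x|$ gives
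$$(k+1)T\langle An_x^k\rangle=\Big\langle An_x^k\Big(h_x-t\sum_{e\ni x}\varepsilon_e\Big)\Big\rangle.\tag{5}$$
Take $A=1$ at the site where $\langle n_x^{k+2}\rangle$ is largest and use Hölder's inequality. This bounds every moment of $n_x$ uniformly in the volume and the potential.

We begin with (ii) and (iii), placing $r$ at the origin. Suppose the cube of radius $k$ around $x$ lies in $Q$ and excludes $y$. Applying (c) to that cube, and then (a) and (d), gives
$$G(x,y)\le Ck^{d-1}e^{-k/\xi(\mu_+)}.\tag{6}$$
By (b), $\langle n_x;n_y\rangle\le G(x,y)^2$. Under the hypothesis of (ii), the choice $k=\ell-1$ gives $\Gamma\le C\ell^{-6d-2}$, which proves (ii).

Next, switch on the bonds leaving $Q$ linearly. The derivative of $G(x,y)$ is $(2t/T)\sum_b\langle\varepsilon_{xy};\varepsilon_b\rangle$, summed over those bonds. Bounding it by (b) and Eq. (6), with $k=\lfloor L/2\rfloor-1$, we find
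$$0\le G(x,y)-G^Q(x,y)\le CL^{3d}e^{-L/2\xi(\mu_+)}\qquad(|x|,|y|\le L/2).\tag{7}$$
For $\xi(\mu_+)\le4\ell+1$ this is smaller than any power of $1/\ell$. By (a), $G^Q(0,0)$ lies between its values at the constant chemical potentials $\mu_-$ and $\mu_+$. Applying Eq. (7) to the trapped and homogeneous gases proves (iii).

Statement (i) needs a *lower* bound on density correlations, which (a)–(d) do not supply. For an oriented bond $b=(p,q)$ let $j_b={\rm Im}\,\psi_p\bar\psi_q$, and define
$$G_y=G(0,y),\qquad\sigma_b(y)=\langle j_b\,{\rm Im}\,\psi_y\bar\psi_0\rangle,\qquad M=\max_x\langle n_x^4\rangle.$$
We claim that for any two bonds $e=(z,y)$ and $b$,
$$[\sigma_b(z)G_y-\sigma_b(y)G_z]^2\le4M\langle\varepsilon_e;\varepsilon_b\rangle.\tag{8}$$
The proof uses Ginibre's duplicated variables [7]. Its closest relatives are the inequalities of Dunlop and Newman and of Messager, Miracle-Solé, and Pfister [11]. The former bounds longitudinal fluctuations of the order parameter from below by transverse ones. Equation (8) instead bounds a gauge-invariant covariance, in an arbitrary potential.

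Take two independent copies of the field, with joint expectation $E$, and write
$$\psi_x=(\rho_x-\eta_x)e^{i(\alpha_x+\gamma_x)},\qquad\psi'_x=(\rho_x+\eta_x)e^{i(\alpha_x-\gamma_x)},$$
where $\rho_x\ge|\eta_x|$ and all angles are a priori uniform. For $e=(z,y)$ put $\alpha_e=\alpha_z-\alpha_y$, $\gamma_e=\gamma_z-\gamma_y$, and
$$(m^1_e,m^2_e,m^3_e,m^4_e)=(\rho_z\rho_y,\ \eta_z\eta_y,\ \rho_z\eta_y,\ \eta_z\rho_y).$$
Let $P_e=m^1_e+m^2_e$ and $O_e=m^3_e+m^4_e$. Then
$$\begin{aligned}\varepsilon'_e+\varepsilon_e&=2P_e\cos\alpha_e\cos\gamma_e+2O_e\sin\alpha_e\sin\gamma_e,\\ \varepsilon'_e-\varepsilon_e&=2P_e\sin\alpha_e\sin\gamma_e+2O_e\cos\alpha_e\cos\gamma_e,\\ j'_e+j_e&=2P_e\sin\alpha_e\cos\gamma_e-2O_e\cos\alpha_e\sin\gamma_e.\end{aligned}\tag{9}$$

By the first line, the hopping weight expands into terms of the form (positive number) × (monomial in $\rho,\eta$) × $F(\alpha)F(\gamma)$, with $F$ real. The on-site weight is even in each $\eta_x$. Summing over the signs of the $\eta_x$ therefore either annihilates a monomial or leaves it nonnegative. Consequently, for any monomial $m$,
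$$B_m(f,g)=E\big[\,m\,f(\alpha)g(\gamma)\ \big|\ \rho,|\eta|\,\big]$$
is a symmetric positive semidefinite form on real functions.

Put $f^a_e=\sin\alpha_e$ for $a=1,2$ and $f^a_e=\cos\alpha_e$ for $a=3,4$. Abbreviate $f^{aa'}=f^a_ef^{a'}_b$ and $B^{aa'}=B_{m^a_em^{a'}_b}$. The second line of Eq. (9) gives
$$\langle\varepsilon_e;\varepsilon_b\rangle=\tfrac12E[(\varepsilon'_e-\varepsilon_e)(\varepsilon'_b-\varepsilon_b)]=2\sum_{a,a'}E\,B^{aa'}(f^{aa'},f^{aa'}).\tag{10}$$

Now consider
$$X={\rm Im}\big[(\psi_z\bar\psi'_y-\psi_y\bar\psi'_z)\,\bar\psi_0\psi'_0\big].$$
Let $W$ be the expression in square brackets in Eq. (8). Independence of the copies and invariance under $\psi\to\bar\psi$ give $E[(j_b+j'_b)X]=2W$. In the new variables, with $\chi=\gamma_z+\gamma_y-2\gamma_0$ and $w=\rho_0^2-\eta_0^2$,
$$X=2w\big[(m^1_e-m^2_e)\sin\alpha_e\cos\chi+(m^3_e-m^4_e)\cos\alpha_e\sin\chi\big].$$
The monomials and the functions of $\alpha$ here are exactly those in Eq. (10), and the same is true of $j_b+j'_b$. Hence
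$$W=2\sum_{a,a'}E\big[w\,B^{aa'}(f^{aa'},g^{aa'})\big]$$
for some functions with $|g^{aa'}|\le1$. The Cauchy–Schwarz inequality and Eq. (10) now give
$$W^2\le2\langle\varepsilon_e;\varepsilon_b\rangle\;E\Big[w^2\sum_{a,a'}|m^a_em^{a'}_b|\Big].$$
The last sum is the product of $\rho+|\eta|=\max(|\psi|,|\psi'|)$ over the four ends of $e$ and $b$. By Hölder's inequality the expectation is at most $2M$, which proves Eq. (8).

We next use current conservation to show that the left side of Eq. (8) cannot be small for all distant pairs of bonds. Let $D$ be the cube of radius $\ell$ around the origin, and let $v=(2\ell,2\ell,0,\dots,0)$. Rotate all phases in $D$ by a common angle in the integral for $\langle{\rm Im}\,\psi_v\bar\psi_0\rangle$, and differentiate. This gives the Ward identity
$$\sum_{b}\frac{\sigma_b(v)}{G_v}=\frac T{2t},\tag{11}$$
where $b=(p,q)$ runs over the $2d(2\ell+1)^{d-1}$ bonds with $p\notin D$ and $q\in D$.

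Two paths of length $4\ell$ join $0$ to $v$ along the sides of a square. For each $b$, one of them stays at distance at least $\ell$ from $q$. If $|q_1|=\ell$, take the path that starts along the second axis; otherwise take the other one.

Let $G_*$ be the minimum of $G_y$ on the two paths. Since $\sigma_b(0)=0$, we can write $\sigma_b(v)/G_v$ as a sum of increments along the chosen path. By Eq. (8), the increment across a bond $e$ is at most $2\sqrt{M\langle\varepsilon_e;\varepsilon_b\rangle}/G_*^2$ in absolute value. Equation (11) therefore yields a bond $b$, and a bond $e$ on its chosen path, with
$$t^2\langle\varepsilon_e;\varepsilon_b\rangle\ge\frac{T^2G_*^4}{M\,[32d\,\ell\,(2\ell+1)^{d-1}]^2}.\tag{12}$$
When $G_*$ is of order one, as in a condensate, this is the power $\ell^{-2d}$ expected from spin-wave theory.

To pass from bond energies to densities, let $x$ be an end of $e$ and let $y=q$. Then $|x|,|y|\le2\ell$ and $|x-y|\ge\ell$. Applying Eq. (5) with $k=0$ at both sites, and then (a), we obtain
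$$\langle h_x;h_y\rangle=t^2\sum_{e'\ni x,\ b'\ni y}\langle\varepsilon_{e'};\varepsilon_{b'}\rangle\ge t^2\langle\varepsilon_e;\varepsilon_b\rangle.\tag{13}$$
Since $n'-n=4\rho\eta$, the variable $Y=\frac12E[(n'_x-n_x)(n'_y-n_y)\,|\,\rho,|\eta|]$ is nonnegative, and $EY=\langle n_x;n_y\rangle$. Moreover $h'_x-h_x=u_x(n'_x-n_x)$, where $u_x=U(n_x+n'_x)-\mu_x$ depends only on $\rho_x$ and $|\eta_x|$. Under the hypothesis of (i), $\mu_x$ is bounded below on $Q$, because $\xi\le1$ at sufficiently negative $\mu$. Hölder's inequality then gives, for every $0<s<1$,
$$\langle h_x;h_y\rangle=E[u_xu_yY]\le C_s\langle n_x;n_y\rangle^{1-s}.\tag{14}$$

It remains to bound $G_*$ from below, by adapting a standard finite-size argument [9,12]. Let $S$ be the cube of radius $4\ell$, and put $\Phi(\mu)=(t/T)\sum G^S_\mu(0,p)$, with the sum as in (c). This function is continuous and tends to zero as $\mu\to-\infty$. If $\Phi(\mu)\le e^{-1}$, iteration of (c) gives $\xi(\mu)\le4\ell+1$. The hypothesis of (i) thus implies $\Phi(\mu_-)>e^{-1}$, so $\Phi(\mu')=e^{-1}$ for some $\mu'<\mu_-$.

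At $\mu'$, some $p$ with $|p|=4\ell$ has $G_{\mu'}(p)\ge c\ell^{1-d}$. By (d) the same bound holds on both paths. Because $\xi(\mu')\le4\ell+1$, Eq. (7) shows that it survives, with $c$ halved, when the homogeneous gas is restricted to $Q$. By (a) it then holds in the trap, so $G_*\ge c\ell^{1-d}$. Equations (12)–(14) give
$$\Gamma\ge c_s\,\ell^{-(6d-4)/(1-s)}.$$
Taking $s$ small and $\ell\ge\ell_0$ proves (i).

The rounding found in Ref. [1] thus removes the kink but does not prevent the density from fixing the critical point, with the error bound of Eq. (3). The result has three limits:

- It is a guarantee for large traps and does not describe a practical experiment. Our threshold in three dimensions is $\ell^{-15}$, whereas scaling predicts a critical signal near $\ell^{-3}$ [5].
- Convergence is unconditional, but a power-law rate requires an upper bound on $\xi(\mu)$, which we have not proved.
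- The positivity behind Eq. (8) is a property of the classical field. We have not proved (i) for the quantum model at finite filling, and that case remains open.

[1] L. Pollet, N. Prokof'ev, and B. Svistunov, Phys. Rev. Lett. **105**, 199601 (2010).

[2] Q. Zhou, Y. Kato, N. Kawashima, and N. Trivedi, Phys. Rev. Lett. **103**, 085701 (2009).

[3] L. Pollet, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. Lett. **104**, 245705 (2010).

[4] M. Campostrini and E. Vicari, Phys. Rev. Lett. **102**, 240601 (2009); F. Delfino and E. Vicari, arXiv:1703.02585.

[5] G. Ceccarelli, C. Torrero, and E. Vicari, arXiv:1211.6224.

[6] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); for $d=2$, P. Dario and C. Garban, arXiv:2311.16546, Appendix B.

[7] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[8] F. Dunlop, Commun. Math. Phys. **49**, 247 (1976); J. Bricmont, J. Stat. Phys. **17**, 289 (1977).

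[9] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980); V. Rivasseau, *ibid.* **77**, 145 (1980); for two-component fields, D. Brydges, J. Fröhlich, and T. Spencer, *ibid.* **83**, 123 (1982).

[10] A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977); J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978). Rotor inequalities extend to Eq. (1) by the approximation of Dunlop and Newman [11].

[11] F. Dunlop and C. M. Newman, Commun. Math. Phys. **44**, 223 (1975); A. Messager, S. Miracle-Solé, and C. Pfister, *ibid.* **58**, 19 (1978). For a recent application see P. Dario and W. Wu, arXiv:2507.04098.

[12] D. van Engelenburg and M. Lis, arXiv:2110.09465.
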